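\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Rigidity of MOTSs without convexity]{Anti-Nariai Rigidity of Marginally Outer Trapped Hypersurfaces without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendes proved that an initial data set $(M^{n+1},g,K)$ with $\mu-|J|\ge-c$ splits near a weakly outermost MOTS $\Sigma$ with negative $\sigma$-constant and least possible volume, provided that $K$ is $n$-convex. We determine what happens without convexity. A weighted integral of $\tr_\Sigma K$ over $\Sigma$ is always nonpositive, and it vanishes if and only if an outer neighborhood of $\Sigma$ is a spacelike slice of the anti-Nariai spacetime. For complete data the conclusion is global, and under a two-sided barrier condition no hypothesis on $K$ is needed. We also find all metrics of scalar curvature $-2c$ on $\Sigma$ for which this rigidity holds: they are the Einstein metrics whose Einstein operator is bounded below by $-c/n$.
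\end{abstract}

\maketitle

\section{Introduction}

An area minimizing surface which is extremal for a scalar curvature inequality tends to determine the geometry around it. Cai and Galloway \cite{CG00} established this for tori, and Bray, Brendle, and Neves \cite{BBN} for spheres. This paper concerns the negatively curved case, which is due to Nunes \cite{Nunes} for surfaces (see also \cite{MM}) and to Moraru \cite{Moraru} in higher dimensions. We write $\sigma(\Sigma)$ for the $\sigma$-constant of a closed manifold $\Sigma^n$ when $n\ge3$, and for $4\pi$ times its Euler characteristic when $n=2$. Throughout, $n\ge2$ and $c>0$.

\begin{theorem}[Nunes, Moraru]\label{thm.NM}
Let $(M^{n+1},g)$ have scalar curvature at least $-2c$, and let $\Sigma$ be a closed, two-sided, locally volume minimizing hypersurface with $\sigma(\Sigma)<0$, orientable if $n=2$. Then
\begin{equation}\label{eq.vol}
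\Vol(\Sigma)\ge\left(\frac{|\sigma(\Sigma)|}{2c}\right)^{\frac n2}.
\end{equation}
In the case of equality, the induced metric $\gamma_0$ is Einstein with scalar curvature $-2c$, and $g=dt^2+\gamma_0$ near $\Sigma$.
\end{theorem}

In an initial data set $(M,g,K)$, the role of minimal hypersurfaces is played by marginally outer trapped surfaces (MOTSs), and the curvature bound becomes $\mu-|J|\ge-c$. (Definitions are recalled in Section \ref{sec.prelim}.) Inequality \eqref{eq.vol} holds for stable MOTSs by work of Gibbons \cite{Gibbons}, Woolgar \cite{Woolgar}, Cai and Galloway \cite{CG01}, and Galloway and \'O Murchadha \cite{GOM}. Mendes \cite{Mendes} treated the case of equality when $K$ is \emph{$n$-convex}, that is, when $K$ has nonnegative trace on every tangent $n$-plane.

\begin{theorem}[Mendes]\label{thm.Mendes}
Let $\Sigma$ be a weakly outermost closed MOTS in $(M^{n+1},g,K)$ with $\sigma(\Sigma)<0$, orientable if $n=2$. Assume that, on the outer region $M_+$, $K$ is $n$-convex and $\mu-|J|\ge-c$. If equality holds in \eqref{eq.vol}, then $\gamma_0$ is Einstein with scalar curvature $-2c$, and $g=dt^2+\gamma_0$, $K=\omega(t)\,dt^2$ on an outer neighborhood of $\Sigma$.
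\end{theorem}

Convexity is also assumed in the free boundary version of this theorem by de Almeida and Mendes \cite{AM}, and in the global splitting theorem for tori by Eichmair, Galloway, and Mendes \cite{EGM}. For spheres, Galloway and Mendes \cite{GM18} assume instead that $\Sigma$ is outer area minimizing, and they embed the resulting product data locally in the Nariai spacetime; see \cite{GM24} for a global version.

Two new phenomena appear when convexity is dropped. To describe the first, put $\kappa=2c/n$ and suppose that $\Ric_{\gamma_0}=-\kappa\gamma_0$. The \emph{anti-Nariai spacetime} $\mathrm{AdS}_2\times\Sigma$ is
\begin{equation}\label{eq.AN}
\big(\R^2\times\Sigma,\ 2\,dw\,dr-(1+\kappa r^2)\,dw^2+\gamma_0\big),
\end{equation}
with $\partial_r$ future directed. We call a neighborhood, or an outer neighborhood, of $\Sigma$ an \emph{anti-Nariai slice} if it is isometric to a spacelike graph $r=f(w,x)$ over $I\times\Sigma$, for an interval $I\ni0$, in such a way that $K$ is the second fundamental form, $\Sigma=\{w=0\}$, and $w$ increases outward. On such a slice $\mu=-c$, $J=0$, and the level sets of $w$ are weakly outermost MOTSs isometric to $(\Sigma,\gamma_0)$. Most slices are not products (Example \ref{ex.slices}).

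The second phenomenon is that rigidity can fail altogether. The horizon of the extremal Kottler spacetime saturates \eqref{eq.vol}, yet no other MOTS encloses it (Example \ref{ex.Kottler}).

We show that one number, computed on $\Sigma$ itself, decides whether rigidity holds.

\begin{theorem}\label{thm.main}
Let $\Sigma$ be a weakly outermost closed MOTS in $(M^{n+1},g,K)$ with $\sigma(\Sigma)<0$. Assume that $\mu-|J|\ge-c$ on $M_+$ and that equality holds in \eqref{eq.vol}. Let $\phi>0$ be the principal eigenfunction of the stability operator of $\Sigma$. Then
\begin{equation}\label{eq.sign}
\int_\Sigma\phi\,\tr_\Sigma K\,dv\le0,
\end{equation}
and the following hold.
\begin{enumerate}
\item Equality holds in \eqref{eq.sign} if and only if an outer neighborhood of $\Sigma$ is an anti-Nariai slice.
\item If equality holds in \eqref{eq.sign} and $M_+$ is complete, then all of $M_+$ is an anti-Nariai slice.
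\item If $K$ is $n$-convex on $M_+$, then equality holds in \eqref{eq.sign}, and the slices in {\rm(1)} and {\rm(2)} have the form $g=dt^2+\gamma_0$, $K=\omega(t)\,dt^2$.
\end{enumerate}
\end{theorem}

In particular, rigidity holds as soon as $\tr_\Sigma K\ge0$ along $\Sigma$, for instance when $\Sigma$ is minimal. Part (3) recovers Theorem \ref{thm.Mendes} and makes it global. The hypothesis of Theorem \ref{thm.NM} concerns both sides of $\Sigma$. Under the analogous hypothesis for MOTSs, nothing has to be assumed about $K$.

\begin{corollary}\label{cor.two}
In Theorem \ref{thm.main}, assume that $\mu-|J|\ge-c$ on all of $M$ and that $\Sigma$ is also weakly innermost. Then a two-sided neighborhood of $\Sigma$ is an anti-Nariai slice. If $M$ is complete, then $M$ is an anti-Nariai slice.
\end{corollary}

The $\sigma$-constant enters the proof only through a spectral property of $\gamma_0$. Let $\Delta_E=\nabla^*\nabla-2\mathring R$ be the Einstein operator. We call $\gamma_0$ \emph{admissible} if
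\[
\Ric_{\gamma_0}=-\kappa\gamma_0\qquad\text{and}\qquad\Delta_E\ge-\frac\kappa2\ \text{ on transverse traceless tensors.}
\]
This condition, endpoint included, turns out to be necessary and sufficient.

\begin{theorem}\label{thm.class}
Let $(\Sigma^n,\gamma_0)$ be closed and connected, with scalar curvature $-2c$.
\begin{enumerate}
\item If $\gamma_0$ is admissible, then Theorem \ref{thm.main} and Corollary \ref{cor.two} hold for MOTSs with induced metric $\gamma_0$, without the hypotheses on $\sigma(\Sigma)$ and $\Vol(\Sigma)$.
\item If $\gamma_0$ is not admissible, then $(\Sigma,\gamma_0)$ is a weakly outermost MOTS with $\tr_\Sigma K=0$ in an initial data set with $\mu-|J|>-c$ on $M_+\setminus\Sigma$.
\end{enumerate}
\end{theorem}

Part (1) applies to hyperbolic metrics in every dimension and to negative K\"ahler--Einstein metrics, since these satisfy $\Delta_E\ge0$ \cite{Koiso,DWW}. One does not need to know whether they realize $\sigma(\Sigma)$. We know of no closed negative Einstein manifold which violates the spectral bound, so part (2) may concern only non-Einstein metrics.

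As in \cite{Mendes}, we start from Galloway's foliation by hypersurfaces of constant null mean curvature \cite{Galloway}. In \cite{Mendes}, convexity bounds the first derivative of the volume of the leaves. We estimate the second derivative instead, using all the components of the constraint equations (Proposition \ref{prop.identity}). The error terms are quadratic in quantities which vanish on anti-Nariai slices, and a weighted estimate shows that these quantities are zero.

\section{Preliminaries}\label{sec.prelim}

An initial data set is a smooth connected Riemannian manifold $(M^{n+1},g)$ with a smooth symmetric 2-tensor $K$. Its energy and momentum densities are
\[
\mu=\tfrac12\big(R_g+(\tr K)^2-|K|^2\big),\qquad J=\dv K-d\tr K.
\]
No ambient spacetime is assumed. Let $\Sigma$ be a closed, connected, embedded hypersurface which separates $M$ into closed regions $M_-$ and $M_+$. Let $\nu$ be the unit normal pointing into $M_+$, $\gamma$ the induced metric, $A$ the second fundamental form, and $H=\tr A=\dv_\Sigma\nu$. We set
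\[
B=K|_{T\Sigma},\quad P=\tr_\Sigma K,\quad X=K(\nu,\cdot)|_{T\Sigma},\quad\omega=K(\nu,\nu),\quad\chi=A+B,\quad\theta=\tr\chi.
\]
Then $\Sigma$ is a \emph{MOTS} if $\theta=0$. A MOTS is \emph{weakly outermost} if there is no closed embedded hypersurface in $M_+\setminus\Sigma$ which bounds a compact region together with $\Sigma$ and has $\theta<0$ for the normal pointing out of that region. It is \emph{weakly innermost} if there is no such hypersurface in $M_-\setminus\Sigma$ with $\theta>0$ for the normal pointing into the region.

Consider a foliation with leaves $\Sigma_t=\{t\}\times\Sigma$, written so that $g=\phi^2dt^2+\gamma_t$ and $\partial_t=\phi\nu$. From now on $\nabla$, $d$, $\Delta$, $\dv$, $\tr$, $\Ric$, and $R$ refer to the leaves, except that line elements have their usual meaning. We write $D$ for the connection of $g$, and a dot for $\partial_t$. We use the variables
\[
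a=\frac{\phi^2}2,\quad p=\frac\chi\phi,\quad k=\frac\phi2(A-B),\quad Y=X-d\ln\phi,\quad\beta=\phi\omega-\partial_t\ln\phi,
\]
for which $h:=\frac12\dot\gamma=\phi A=k+ap$ and
\begin{equation}\label{eq.hess}
D^2t+\phi^{-1}K=p+Y\otimes dt+dt\otimes Y+\beta\,dt^2.
\end{equation}
We also put
\[
s=\frac R2+c,\qquad\rho_+=\mu+c+J(\nu),\qquad\rho_-=a\big(\mu+c-J(\nu)\big),\qquad j=\phi J|_{T\Sigma_t}.
\]
The condition $\mu-|J|\ge-c$ is equivalent to
\begin{equation}\label{eq.dec}
\rho_\pm\ge0,\qquad|j|^2\le2\rho_+\rho_-.
\end{equation}

\begin{lemma}\label{lem.constraints}
Every foliation satisfies
\begin{align}
\rho_+&=s+\dv Y-|Y|^2-a|p|^2-\partial_t\tr p+(\beta-\tr k)\tr p,\label{eq.c1}\\
\rho_-&=a(s-\dv Y-|Y|^2)-\Delta a-2\langle Y,da\rangle\label{eq.c2}\\
&\qquad-\partial_t\tr k-|k|^2-(\beta+a\tr p)\tr k,\notag\\
j&=\dot Y+(\tr h)Y-d\beta-\dv k+d\tr k+\dv(ap)-a\,d\tr p.\label{eq.c3}
\end{align}
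\end{lemma}

\begin{proof}
The Gauss equation, the first variation of $H$, and $D_\nu\nu=-\nabla\ln\phi$ give
\begin{align*}
\mu&=\tfrac12R-\phi^{-1}(\dot H+\Delta\phi)-\tfrac12(H^2+|A|^2)+\tfrac12(P^2-|B|^2)+P\omega-|X|^2,\\
J(\nu)&=-\phi^{-1}\dot P+\dv X+2\langle X,d\ln\phi\rangle+H\omega-\langle A,B\rangle,\\
j&=\dot X+\phi HX+\dv(\phi B)-\phi\,dP-d(\phi\omega).
\end{align*}
Add and subtract the first two lines, and substitute $X=Y+d\ln\phi$, $A+B=\phi p$, and $A-B=2k/\phi$. This gives \eqref{eq.c1} and \eqref{eq.c2}. For \eqref{eq.c3}, use $\phi B=ap-k$, $\dot X-d(\phi\omega)=\dot Y-d\beta$, and $\phi HX-\phi\,dP=(\tr h)Y+d\tr k-a\,d\tr p$.
\end{proof}

The \emph{stability operator} $L$ of a MOTS sends $\phi$ to the variation of $\theta$ in the direction $\phi\nu$. For $\phi>0$, equation \eqref{eq.c1} gives the formula used by Galloway and Schoen \cite{GS},
\begin{equation}\label{eq.L}
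\phi^{-1}L\phi=s-\rho_+-\tfrac12|\chi|^2+\dv Y-|Y|^2.
\end{equation}
By Andersson, Mars, and Simon \cite{AMS}, $L$ has a positive eigenfunction, unique up to scale, whose eigenvalue $\lambda_1(L)$ is called principal. A weakly outermost MOTS is \emph{stable}, meaning that $\lambda_1(L)\ge0$. The next lemma is due to Galloway \cite{Galloway}; see also \cite{GM18}. It comes from the inverse function theorem applied to $(u,b)\mapsto(\theta(\operatorname{graph}u)-b,\int u)$, $b\in\R$, which also gives the uniqueness statement.

\begin{lemma}\label{lem.foliation}
If $\Sigma$ is a MOTS with $\lambda_1(L)=0$, then a neighborhood of $\Sigma=\Sigma_0$ has a smooth foliation $\{\Sigma_t\}_{|t|<\varepsilon}$ with $\theta=\theta(t)$ constant on each leaf, and $\phi(0,\cdot)$ is a principal eigenfunction. Every hypersurface of constant $\theta$ which is sufficiently $C^{2,\alpha}$-close to $\Sigma$ is a leaf.
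\end{lemma}

We next recall some facts about Einstein metrics from \cite{Besse}. For a metric $\gamma$ on $\Sigma$, the tensor
\[
G=\Ric+\kappa\gamma-s\gamma
\]
is divergence free. It is the trace reversal of $\Ric+\kappa\gamma$, whose trace is $2s$. Under a variation $\delta\gamma=2h$,
\begin{equation}\label{eq.vars}
\delta(s\,dv)=\big(\dv\dv h-\Delta\tr h+\kappa\tr h-\langle G,h\rangle\big)dv.
\end{equation}
Suppose that $\Ric_{\gamma_0}=-\kappa\gamma_0$. The linearization of $\Ric+\kappa\gamma$ at $\gamma_0$ is
\begin{equation}\label{eq.linRic}
\eta\longmapsto\tfrac12\Delta_E\eta+\tfrac12\Lie_{(\dv\eta-\frac12d\tr\eta)^\sharp}\gamma_0.
\end{equation}
Moreover, $\dv\Delta_E=(\nabla^*\nabla+\kappa)\dv$ and $\tr\Delta_E=(-\Delta+2\kappa)\tr$. Hence eigentensors of $\Delta_E$ with nonpositive eigenvalue are transverse traceless (TT), and an admissible metric satisfies $\Delta_E\ge-\kappa/2$ on all symmetric 2-tensors. If $\zeta$ is TT and $\gamma=\gamma_0+x\zeta+O(x^2)$ is a smooth curve of metrics, then \eqref{eq.vars} and \eqref{eq.linRic} give
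\begin{equation}\label{eq.second}
\int_\Sigma s\,dv=\kappa\big(\Vol(\gamma)-\Vol(\gamma_0)\big)-\frac{x^2}8\int_\Sigma\langle\Delta_E\zeta,\zeta\rangle\,dv_0+O(x^3).
\end{equation}

Finally, we explain how to recognize an anti-Nariai slice. Given a foliation, let $\ell(t)$ be the mean value of $\tr k$ on $\Sigma_t$, and define a smooth function $f$ and tensors $\hat k$, $\hat h$ by
\begin{equation}\label{eq.f}
\Delta f=\ell-\tr k,\quad\int_{\Sigma_t}f\,dv=0,\qquad\hat k=k+\nabla^2f,\quad\hat h=h+\nabla^2f=\hat k+ap.
\end{equation}
The correction $\nabla^2f$ imitates a change of cross section of a horizon. That gauge freedom, and a weighted integral of the kind in \eqref{eq.sign}, are familiar from the theory of extremal Killing horizons; see Li and Lucietti \cite{LL} and Katona and Lucietti \cite{KL}. We call the foliation \emph{rigid} if
\[
p=0,\quad Y=0,\quad\hat k=0,\quad\Ric=-\kappa\gamma,\quad\mu=-c,\quad J=0.
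\]
This does not depend on the parametrization of the leaves.

\begin{proposition}\label{prop.embed}
A rigidly foliated region $I\times\Sigma$, $0\in I$, is an anti-Nariai slice, and its leaves are the level sets of $w$. If also $\tr_{\Sigma_t}K\ge0$ for all $t$, then $g=dt^2+\gamma_0$ and $K=\omega(t)\,dt^2$ after reparametrization. Conversely, equality holds in \eqref{eq.sign} on every anti-Nariai slice.
\end{proposition}

\begin{proof}
We have $h=k=-\nabla^2f$. Since $\dv\nabla^2f=d\Delta f-\kappa\,df$, equation \eqref{eq.c3} gives $\beta=\beta_0(t)-\kappa f$. The variation of the Laplacian and Bochner's formula give
\begin{align*}
\partial_t\Delta f&=\Delta\dot f+2|\nabla^2f|^2+\langle d\Delta f,df\rangle-2\kappa|\nabla f|^2\\
&=\Delta\big(\dot f+\tfrac12|\nabla f|^2\big)+|\nabla^2f|^2-\kappa|\nabla f|^2.
\end{align*}
Equation \eqref{eq.c2} reads $\Delta a=\partial_t\Delta f-|\nabla^2f|^2+\beta\Delta f$. Therefore, for some function $a_0(t)$,
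\[
2a=2\dot f+|\nabla f|^2+\FF(t,f),\qquad\FF(t,r):=-\kappa r^2+2\beta_0(t)r+2a_0(t).
\]
Let $\pi:I\times\Sigma\to\Sigma_0$ be the projection along the flow of $\partial_t+\nabla f$. It is an isometry on each leaf, because $\hat h=0$. So $\pi^*\gamma_0=\gamma_t-2\,dt\,d_\Sigma f+|\nabla f|^2dt^2$, where $d_\Sigma f$ is the differential along the leaves. It follows that $(t,f,\pi)$ embeds the region isometrically as a graph in
\[
\big(I\times\R\times\Sigma,\ 2\,dt\,dr+\FF\,dt^2+\gamma_0\big).
\]
In this spacetime the gradient of $t$ is the future null vector $\partial_r$. Along the graph it equals $(u+\nu)/\phi$, where $u$ is the future unit normal. The Hessian of $t$ is $\frac12\partial_r\FF\,dt^2$. Thus the second fundamental form $\bar K$ of the graph satisfies $D^2t+\phi^{-1}\bar K=\beta\,dt^2$, and $\bar K=K$ by \eqref{eq.hess}.

To reach the form \eqref{eq.AN}, put $b=2\kappa a_0+2\beta_0'+\beta_0^2$ and take solutions $y_1,y_2$ of $4y''=by$ with Wronskian $\sqrt\kappa/2$. Then $\varrho=(y_1^2+y_2^2)^{1/2}$ is positive on $I$ and solves $4\varrho''=b\varrho+\kappa\varrho^{-3}$. Setting
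\[
w=\int_0^t\varrho^{-2},\qquad\tilde r=\varrho^2\Big(r-\frac{\beta_0-2\varrho'/\varrho}\kappa\Big),
\]
we obtain $2\,dw\,d\tilde r-(1+\kappa\tilde r^2)\,dw^2=2\,dt\,dr+\FF\,dt^2$.

If $\phi\tr_{\Sigma_t}K=\Delta f$ is nonnegative, then $f=0$. Hence $A=B=0$, and $a$ and $\beta$ depend only on $t$. This gives the product form.

Conversely, on a spacelike graph in \eqref{eq.AN}, the same computation of the Hessian shows that $p=0$ for the foliation by level sets of $w$. The leaves are therefore MOTSs, so the lapse solves $L\phi=0$ and is a principal eigenfunction. The leaves are isometric to $(\Sigma,\gamma_0)$, so $\int\phi\tr_\Sigma K=-\int\phi H=0$.
\end{proof}

\section{The Case of Admissible Einstein Metrics}\label{sec.local}

This section contains the local rigidity theorem. We begin with the infinitesimal statement, which is standard (cf.\ \cite{Mendes}).

\begin{proposition}\label{prop.inf}
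Let $\Sigma$ be a stable MOTS with $R=-2c$ and $\rho_+\ge0$, and let $\phi$ be its principal eigenfunction. Then $\lambda_1(L)=0$, and $\chi$, $Y$, and $\rho_+$ vanish on $\Sigma$.
\end{proposition}

\begin{proof}
Integrating \eqref{eq.L} gives $0\le\lambda_1(L)\Vol(\Sigma)=-\int(\rho_++\frac12|\chi|^2+|Y|^2)\,dv$.
\end{proof}

The following lemma takes the place of the calculus lemma of \cite{Mendes}. Its proof combines a Carleman weight, Hardy's inequality, and an iteration of Moser type. The constant $1/16$ corresponds to the bound $-\kappa/2$ in the definition of admissibility.

\begin{lemma}\label{lem.calculus}
Let $\theta,V,Z,F,\alpha_0,\dots,\alpha_3:[0,T_0]\to\R$ and $\xi:[0,T_0]\to\R^d$ be smooth, and let $e$ be continuous. Assume that $\alpha_0>0$, that $\theta,F,e\ge0$, that $\theta,V,F,\xi$ vanish at $0$, and that $Z(0)\le0$. Put $E=F+|\xi|^2$. Suppose that, for some constants $c_0,C>0$,
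\begin{align}
\alpha_0\theta'+c_0F&\le V+\tfrac1{16}|\xi|^2+C(\theta+E^{5/4}),\label{eq.a}\\
|V'-Z-\alpha_1\theta'|&\le C(\theta+E),\label{eq.b}\\
Z'+e^2&\le\alpha_2V'+\alpha_3\theta'+C(\theta+E+e\sqrt E),\label{eq.c}\\
|\xi'|&\le2e+C\sqrt E.\label{eq.d}
\end{align}
Then $E$ vanishes identically near $0$.
\end{lemma}

\begin{proof}
Let $0<\delta\le T\le\min\{T_0,\frac12\}$ and $N\ge1$. Put $\tau=t+\delta$ and $q=\tau^{-N}$, so that
\[
Nq\le|q'|\le Tq''\le T^2|q'''|\quad\text{on }[0,T].
\]
Integrals are over $[0,T]$. The constants $C,c_1>0$ may change from line to line, but do not depend on $\delta$, $T$, or $N$. Define $\JJ(m)=\int\tau^{-m}E$.

\smallskip\noindent{\bf Claim 1.} If $T$ is small, then for all $\delta\in(0,T]$ and $m\ge3$,
\begin{equation}\label{eq.carleman}
\JJ(m)\le Cm\Big(\int\tau^{-m}E^{5/4}+T^{-m}\Big).
\end{equation}

Multiply \eqref{eq.c} by $q$ and integrate by parts. Replace $Z$ by means of \eqref{eq.b}, and integrate by parts again. The only boundary term at $0$ is $-q(0)Z(0)\ge0$, on the left side. With $\tilde q=q''+(\alpha_2q)'$ we get
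\[
\int\tilde qV+\int qe^2\le C\int\big(q''\theta+|q'|E+qe\sqrt E\big)+Cq''(T).
\]
For small $T$ we have $|\tilde q-q''|\le C|q'|\le q''/2$ and $-(\alpha_0\tilde q)'\ge c_1|q'''|$. Now bound $V$ from below by \eqref{eq.a}. Since $\theta\ge0$, the term $\int\tilde q\alpha_0\theta'\ge c_1\int|q'''|\theta$ absorbs all multiples of $\int q''\theta$. Hence
\begin{multline}\label{eq.mid}
c_1\int q''F+\int q\big(e^2-Ce\sqrt E\big)-\frac1{16}\int q''|\xi|^2\\
\le C\int\big(|q'|E+q''E^{5/4}\big)+Cq''(T).
\end{multline}
By \eqref{eq.d} and Young's inequality,
\[
e^2-Ce\sqrt E\ge\frac{2N+1}{2N+2}\cdot\frac{|\xi'|^2}4-CNE.
\]
Since $\xi(0)=0$, integration by parts gives $(N+1)\int\tau^{-N-2}|\xi|^2\le2\int\tau^{-N-1}|\xi||\xi'|$. This implies Hardy's inequality $\int q|\xi'|^2\ge\frac14(N+1)^2\int\tau^{-N-2}|\xi|^2$. As
\[
\frac{(2N+1)(N+1)}{32}-\frac{N(N+1)}{16}=\frac{N+1}{32},
\]
the left side of \eqref{eq.mid} is at least $c_1N\JJ(N+2)-C\int|q'|E$. Finally, $\int|q'|E\le2TN\JJ(N+2)$ is absorbed for small $T$. Taking $m=N+2$ proves Claim 1.

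\smallskip\noindent{\bf Claim 2.} For a fixed small $T$, the numbers $\JJ(m_i)^{1/m_i}$, where $m_i=3(8/7)^i$, are bounded independently of $i\ge0$ and $\delta$.

Since $E(0)=0$, we can fix $T$ so small that the integral on the right of \eqref{eq.carleman} is absorbed when $m=3$. Thus $\JJ(3)\le CT^{-3}$. Next,
\[
E(t)^2=2\int_0^tEE'\le C\int_0^tE\le C\tau^m\JJ(m).
\]
Using this to bound $E^{1/4}$ in \eqref{eq.carleman}, we obtain
\[
\JJ(m)\le Cm\big(\JJ(m)^{1/8}\JJ(7m/8)+T^{-m}\big).
\]
Hence $S_i=\max\{\JJ(m_i)^{1/m_i},1/T\}$ satisfies $S_i\le(Cm_i)^{1/m_{i-1}}S_{i-1}$. The product of these factors converges, which proves Claim 2.

Letting $\delta\to0$, we find $S\ge1/T$ such that $\int(St)^{-m_i}E\le1$ for every $i$. Therefore $E=0$ on $[0,1/S]$.
\end{proof}

Inequalities \eqref{eq.b} and \eqref{eq.c} will come from the next identity. In the rest of this section, implied constants may depend on the foliation but are uniform for $t$ in a small compact interval. Integrals are over $\Sigma_t$ with its volume element, unless another measure is shown.

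\begin{proposition}\label{prop.identity}
Consider a foliation with $\theta=\theta(t)$ constant on each leaf. Put $\mm=s+\dv Y$ and $z=\int(\tr k-f\mm)$. Then
\begin{multline}\label{eq.identity}
z'=\int\Big(-|\hat k|^2-\rho_-+j(\nabla f)+(a-\dot f-|\nabla f|^2)\mm-a|Y|^2\\
-2\hat h(Y,\nabla f)+f\langle G,\hat h\rangle\Big)+\ell\int(\ell-\beta)+O(|\theta|).
\end{multline}
\end{proposition}

\begin{proof}
Since $\tr p=\theta(t)/\phi$, both $\tr p$ and $d\tr p$ are $O(|\theta|)$. Integrating \eqref{eq.c2}, and using $\partial_t\,dv=(\tr k+a\tr p)\,dv$, we get
\begin{equation}\label{eq.i1}
\Big(\int\tr k\Big)'=\int\big(a\mm-a|Y|^2-\beta\tr k-|k|^2+(\tr k)^2-\rho_-\big).
\end{equation}
Next,
\[
\partial_t(\nabla f)=\nabla\dot f-2h(\nabla f)=\nabla(\dot f+|\nabla f|^2)-2\hat h(\nabla f).
\]
Pairing \eqref{eq.c3} with $\nabla f$ and integrating by parts therefore gives
\begin{multline}\label{eq.i2}
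\Big(\int Y(\nabla f)\Big)'=\int\Big(j(\nabla f)+(\tr k-\beta)\Delta f+\langle ap-k,\nabla^2f\rangle\\
-(\dot f+|\nabla f|^2)\dv Y-2\hat h(Y,\nabla f)\Big)+O(|\theta|).
\end{multline}
Along the flow of $\partial_t+\nabla f$ the metric varies by $2\hat h$, and $\tr\hat h=\ell+O(|\theta|)$. By \eqref{eq.vars} and $\int f=\int\Delta f=0$,
\begin{equation}\label{eq.i3}
\Big(\int fs\Big)'=\int\Big((\dot f+|\nabla f|^2)s+\langle\hat h,\nabla^2f\rangle-f\langle G,\hat h\rangle\Big)+O(|\theta|).
\end{equation}
Add \eqref{eq.i1} and \eqref{eq.i2}, and subtract \eqref{eq.i3}. The result is \eqref{eq.identity}, because $\tr k+\Delta f=\ell$ and $-|k|^2+\langle ap-k-\hat h,\nabla^2f\rangle=-|\hat k|^2$.
\end{proof}

To estimate the intrinsic geometry of the leaves we use the harmonic map gauge (cf.\ DeTurck \cite{DeTurck}). Suppose that $\Ric_{\gamma_0}=-\kappa\gamma_0$. The Jacobi operator $\nabla^*\nabla+\kappa$ of the identity map is invertible. So, for small $t$, the implicit function theorem gives harmonic diffeomorphisms $\Phi_t:(\Sigma,\gamma_t)\to(\Sigma,\gamma_0)$, smooth in $t$, with $\Phi_0=\mathrm{id}$. We push all tensors on $\Sigma_t$ forward by $\Phi_t$ without changing their names, and write
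\[
\gamma=\gamma_0+\eta,\qquad\psi=\tr_{\gamma_0}\eta,\qquad V(t)=\Vol(\Sigma_t)-\Vol(\Sigma_0).
\]
Let $\|\cdot\|$ and $\|\cdot\|_1$ be the $L^2$ and $H^1$ norms of $\gamma_0$, and $(\cdot,\cdot)$ its $L^2$ product.

\begin{lemma}\label{lem.gauge}
The following hold for small $t$.
\begin{enumerate}
\item $\eta'=2\hat h+\Lie_W\gamma$ for a smooth family of vector fields $W$, and $\|W\|_1+\|\eta'\|\le C\|\hat h\|$.
\item There is a smooth function $\mathcal I(t)$ such that $|\mathcal I|\le C\|\eta\|_1^2$ and
\[
\Big|\int f\langle G,\hat h\rangle-\mathcal I'\Big|\le C\|\eta\|_1\big(\|\eta\|_1+\|\hat h\|\big).
\]
\item Up to an error $O\big(\|\eta\|_{C^2}(\|\eta\|_1^2+\|Y\|^2)\big)$,
\[
\int_\Sigma(s+\dv Y-|Y|^2)\,dv_0=\kappa V-\tfrac18(\Delta_E\eta,\eta)-\tfrac\kappa8\|\psi\|^2-\|Y-\tfrac14d\psi\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula for $\eta'$ follows by differentiating the push-forward, since $2\hat h-2h=\Lie_{\nabla f}\gamma$. The gauge condition is
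\begin{equation}\label{eq.gauge}
\gamma^{ij}\big(\Gamma(\gamma)^l_{ij}-\Gamma(\gamma_0)^l_{ij}\big)=0.
\end{equation}
Its derivative in $t$ has the form $\mathcal B_t\eta'=0$, where $\mathcal B_t$ is a smooth family of first order operators and $\mathcal B_0=\dv-\frac12d\tr$. At $t=0$, the operator $W\mapsto\mathcal B_t\Lie_W\gamma$ equals $-(\nabla^*\nabla+\kappa)$. For small $t$ it is therefore uniformly invertible from $H^1$ to $H^{-1}$. Thus $\|W\|_1\le C\|\mathcal B_t\hat h\|_{H^{-1}}\le C\|\hat h\|$, and (1) follows.

For the other two parts, derivatives of $\eta$ and $\psi$ are taken with respect to $\gamma_0$. Put $\bar\eta=\eta-\frac12\psi\gamma_0$ and $\QQ=|\eta||\nabla^2\eta|+|\nabla\eta|^2+|\eta|^2$. By \eqref{eq.gauge}, the Lie derivative in \eqref{eq.linRic} is $O(\QQ)$. Hence, for $0\le x\le1$,
\begin{equation}\label{eq.Gexp}
G(\gamma_0+x\eta)=\tfrac x2\Delta_E\bar\eta+O(\QQ),\qquad s(\gamma)=\tfrac14(-\Delta+2\kappa)\psi+O(\QQ).
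\end{equation}

(2) Since $\dv G=0$, part (1) gives
\[
\int f\langle G,\hat h\rangle=\frac12\int f\langle G,\eta'\rangle+\int G(\nabla f,W).
\]
As $\eta$ is bounded in $C^2$, we have $G=\frac12\nabla^*\nabla\bar\eta+O(|\eta|+|\nabla\eta|)$. After an integration by parts, the last integral is $O(\|\eta\|_1\|W\|_1)$, and the term before it is
\[
\tfrac14(f\nabla\bar\eta,\nabla\eta')+O(\|\eta\|_1\|\eta'\|).
\]
Trace reversal is symmetric, so $\mathcal I=\frac18(f\nabla\bar\eta,\nabla\eta)$ has the required properties.

(3) Write $\simeq$ for equality up to the stated error. Integrating \eqref{eq.vars} along $\gamma_0+x\eta$ and using \eqref{eq.Gexp}, we get
\[
\int s\,dv-\kappa V\simeq-\tfrac18(\Delta_E\bar\eta,\eta)=-\tfrac18(\Delta_E\eta,\eta)+\tfrac1{16}\big(\|d\psi\|^2+2\kappa\|\psi\|^2\big).
\]
Since $dv_0=(1-\frac12\psi+O(|\eta|^2))\,dv$, we also have
\begin{align*}
\int s\,(dv_0-dv)&\simeq-\tfrac18\big(\|d\psi\|^2+2\kappa\|\psi\|^2\big),\\
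\int(\dv Y-|Y|^2)\,dv_0&\simeq\tfrac12(Y,d\psi)-\|Y\|^2.
\end{align*}
The sum of these three relations is (3).
\end{proof}

We can now prove local rigidity.

\begin{theorem}\label{thm.local}
Let $\Sigma$ be a weakly outermost MOTS whose induced metric is admissible, and assume that $\mu-|J|\ge-c$ on $M_+$. Then \eqref{eq.sign} holds. In the case of equality, the foliation of Lemma \ref{lem.foliation} is rigid for small $t\ge0$.
\end{theorem}

\begin{proof}
Assume that $\int\phi\tr_\Sigma K\ge0$. By Proposition \ref{prop.inf}, Lemma \ref{lem.foliation} applies. It suffices to show that the foliation is rigid for small $t\ge0$, because Proposition \ref{prop.embed} then shows that the integral is zero. Since $\Sigma$ is weakly outermost, $\theta(t)\ge0$ for $t\ge0$.

Let $\Pi$ be the $L^2(\gamma_0)$-orthogonal projection onto the finite-dimensional sum of the eigenspaces of $\Delta_E$ with nonpositive eigenvalue. Define
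\begin{gather*}
\xi=\Pi\eta,\qquad F=\|\eta-\xi\|_1^2+\|Y\|^2+\|p\|^2+\int\rho_+,\\
e=\Big(\int|\hat k|^2\Big)^{1/2},\qquad Z=z-\mathcal I.
\end{gather*}
With $|\xi|=\|\xi\|$ and $E=F+|\xi|^2$, we have $\|\eta\|_1^2\le CE$ and $\|\hat h\|\le C(e+\sqrt E)$. By Proposition \ref{prop.inf}, $E$ and $\mm$ vanish at $t=0$. Thus
\[
Z(0)=\int_\Sigma\tr k=-\int_\Sigma\phi\tr_\Sigma K\le0.
\]
We check the four inequalities of Lemma \ref{lem.calculus}. Equation \eqref{eq.c1} says that
\begin{equation}\label{eq.mm}
\mm=s+\dv Y=\rho_++|Y|^2+a|p|^2+\theta'/\phi+O(\theta).
\end{equation}

\emph{Inequality \eqref{eq.a}.} Admissibility and ellipticity give
\[
(\Delta_E\eta,\eta)\ge-\tfrac\kappa2|\xi|^2+c_1\|\eta-\xi\|_1^2
\]
for some $c_1>0$. As $\xi$ is traceless, $\|Y\|^2\le2\|Y-\frac14d\psi\|^2+C\|\eta-\xi\|_1^2$. All derivatives of $\eta$ are bounded, so interpolation gives $\|\eta\|_{C^2}\le C\|\eta\|^{1/2}\le CE^{1/4}$. Now integrate \eqref{eq.mm} against $dv_0$, apply Lemma \ref{lem.gauge}(3), and divide by $\kappa$. This gives \eqref{eq.a} with $\alpha_0=\kappa^{-1}\int\phi^{-1}dv_0$.

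\emph{Inequality \eqref{eq.b}.} We have $V'=\int\tr h=Z+\mathcal I+\int f\mm+O(\theta)$. By \eqref{eq.mm}, we can take $\alpha_1=\int f/\phi$.

\emph{Inequality \eqref{eq.c}.} We use Proposition \ref{prop.identity}. The energy condition \eqref{eq.dec} gives
\[
j(\nabla f)-\rho_-\le\tfrac12|\nabla f|^2\rho_+.
\]
By \eqref{eq.mm}, the term containing $\mm$ is $\alpha_3\theta'+O(\theta+E)$, where $\alpha_3=\int(a-\dot f-|\nabla f|^2)/\phi$. The terms containing $Y$ are $O(E+e\sqrt E)$. So is $\int f\langle G,\hat h\rangle-\mathcal I'$, by Lemma \ref{lem.gauge}(2). Finally, $\ell\int(\ell-\beta)=\alpha_2V'+O(\theta)$, where $\alpha_2$ is the mean value of $\ell-\beta$. This proves \eqref{eq.c}.

\emph{Inequality \eqref{eq.d}.} The image of $\Pi$ consists of divergence free tensors, so $\Pi\Lie_W\gamma_0=0$. Hence $\xi'=\Pi(2\hat k+2ap+\Lie_W\eta)$. Since $W$ is bounded in $C^1$, we get $|\xi'|\le2\|\hat k\|+C\sqrt E$. Since $\hat k$ is bounded, comparing the norms of $\gamma$ and $\gamma_0$ gives $\|\hat k\|\le e+C\|\eta\|$. This proves \eqref{eq.d}.

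By Lemma \ref{lem.calculus}, $E=0$ for small $t\ge0$. Thus $\eta$, $p$, $Y$, and $\rho_+$ vanish. It follows that $\Ric=-\kappa\gamma$, and that $\theta$, $G$, $\mm$, $V$, $\ell$, and $z$ vanish. Also $j=0$, by \eqref{eq.dec}. Identity \eqref{eq.identity} now reduces to $\int(|\hat k|^2+\rho_-)=0$. Therefore $\hat k=0$ and $\rho_-=0$, and the foliation is rigid.
\end{proof}

\section{The Case of Complete Initial Data Sets}\label{sec.global}

We extend the rigid foliation by a continuity argument modeled on that of Eichmair, Galloway, and Mendes \cite{EGM}. As there, self-contact of a limit leaf is excluded by inserting a neck, an idea of Andersson and Metzger \cite{AnMe}. We include a construction which works in all dimensions.

\begin{lemma}\label{lem.neck}
Let $\Sigma$ be weakly outermost. Let $\Psi:[0,T]\times\Sigma\to M_+$ be a smooth immersion, with $\Psi(0,\cdot)$ the inclusion, which is injective on $[0,T)\times\Sigma$ and whose leaves are MOTSs. Then $\Psi$ is injective.
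\end{lemma}

\begin{proof}
The restriction of $\Psi$ to $[0,T)\times\Sigma$ is an injective open map into $M_+$. So a multiple point $o$ can have preimages only in $\{T\}\times\Sigma$. Small half-neighborhoods of these preimages have images with disjoint interiors. Hence there are exactly two preimages, and their normals at $o$ are opposite.

For $t<T$ close to $T$, the complement of $\Omega_t=\Psi([0,t]\times\Sigma)$ near $o$ is a thin layer between two sheets of $\Sigma_t$. Rescale the data so that the layer has width $2$ at $o$, and straighten the sheets. We obtain coordinates $(y,\zeta)\in\R^n\times\R$, on domains exhausting $\R^{n+1}$, in which $\Omega_t=\{|\zeta|\ge1\}$. In these coordinates the rescaled data converge smoothly on compact sets, as $t\to T$, to the Euclidean metric with $K=0$.

Choose a smooth even function $\varrho$ on $(-1,1)$ with $\varrho''>0$ and $\varrho(\zeta)=1/\ln(1-|\zeta|)$ near $\pm1$. Then $\varrho$ is bounded, and $\varrho''/(1+\varrho'^2)$ has a positive lower bound, since it tends to infinity at $\pm1$. Add the solid neck $\{|y|\le r_0+\varrho(\zeta)\}$ to $\Omega_t$. This replaces $\Sigma_t$ by a smooth connected hypersurface $\Sigma'$. The Euclidean mean curvature of the neck is
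\[
\frac1{\sqrt{1+\varrho'^2}}\Big(\frac{n-1}{r_0+\varrho}-\frac{\varrho''}{1+\varrho'^2}\Big),
\]
which is negative if we fix $r_0$ large.

Near $|y|=r_0$, the neck is the outward graph of $u=\exp(-1/(r_0-|y|))$ over a MOTS. There $\theta=-a^{il}\partial_i\partial_lu+O(u+|\partial u|)$, with ellipticity and constants uniform in $t$. The radial second derivative of $u$ dominates $u+|\partial u|$. So $\theta<0$ for $r_0-\varepsilon_0<|y|<r_0$, with $\varepsilon_0>0$ independent of $t$. On the rest of the neck, $\theta<0$ for $t$ close to $T$ by smooth convergence.

Thus $\theta\le0$ on $\Sigma'$, and $\theta\not\equiv0$. Choose a function $b$ on $\Sigma'$ all of whose critical points lie in $\{\theta<0\}$. For large $N$, the outward variation with speed $e^{Nb}$ has $\delta\theta=(-N^2|\nabla b|^2+O(N))e^{Nb}<0$ on $\{\theta=0\}$. A small such variation has $\theta<0$ everywhere, although $\Sigma$ is weakly outermost. This is a contradiction.
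\end{proof}

\begin{theorem}\label{thm.global}
In Theorem \ref{thm.local}, suppose that equality holds in \eqref{eq.sign} and that $M_+$ is complete. Then $M_+\cong[0,\infty)\times\Sigma$ is rigidly foliated.
\end{theorem}

\begin{proof}
Fix $x_0\in\Sigma$. Let $\Psi:[0,T)\times\Sigma\to M_+$ be an inextendible embedding which continues the rigid foliation of Theorem \ref{thm.local}, with $\partial_t\Psi=\phi\nu$ and $\phi(t,x_0)=1$. The leaves are isometric, so they all have the same diameter $d_0$. Since $d\ln\phi=X$,
\begin{equation}\label{eq.harnack}
|\ln\phi|\le d_0\sup_{\Sigma_t}|K|\quad\text{on }\Sigma_t.
\end{equation}

Suppose that $T<\infty$. The image of $\Psi$ lies within distance $T+d_0$ of $x_0$, hence in a compact set. The equations $p=0$ and $Y=0$ say that
\[
D_v\nu=-K(v,\cdot)^\sharp+K(v,\nu)\nu\quad\text{for all }v\in TM.
\]
So all covariant derivatives of $\nu$, and of $X=K(\nu,\cdot)-\omega\nu^\flat$, are bounded. The same holds for $\ln\phi$, by induction starting from \eqref{eq.harnack}. Indeed, suppose that its derivatives of order at most $i$ are bounded. Up to bounded terms, a derivative of order $i+1$ involving a tangential direction is a derivative of $X$. The remaining one, $\partial_t^{i+1}\ln\phi$, vanishes at $(t,x_0)$, and its tangential differential $\Lie_{\phi\nu}^i(\phi\Lie_\nu X)$ is bounded.

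Consequently the flow $\Psi$ of $\phi\nu$ extends smoothly to $[0,T]\times\Sigma$. The extension is an immersion, because $\ln\phi$ and $|\dot\gamma|_\gamma$ are bounded. It is an embedding by Lemma \ref{lem.neck}. The leaf $\Sigma_T$ is a weakly outermost MOTS isometric to $\Sigma$. It satisfies $L\phi=0$ and $\int\phi H=0$, because $\theta$ and the volume are constant in $t$. So Theorem \ref{thm.local} gives a rigid foliation outside $\Sigma_T$. By the uniqueness in Lemma \ref{lem.foliation}, it continues $\Psi$ smoothly, which is a contradiction. Hence $T=\infty$.

The image of $\Psi$ is open in $M_+$. If it were not all of $M_+$, some path of finite length starting on $\Sigma$ would leave it for a first time, and $t$ would be unbounded along the path before that time. But the leaves which meet the path lie in a compact set. By \eqref{eq.harnack}, $|Dt|=1/\phi$ is bounded on them, so $t$ is bounded along the path. Thus $\Psi$ is onto.
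\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.class}(1)]
The conclusions of Theorem \ref{thm.main} follow from Theorems \ref{thm.local} and \ref{thm.global} and Proposition \ref{prop.embed}. For part (3), note that $n$-convexity gives $\tr_{\Sigma_t}K\ge0$ on every leaf, including $\Sigma$.

Under the additional hypotheses of Corollary \ref{cor.two}, $\Sigma$ is also a weakly outermost MOTS in $(M,g,-K)$ with normal $-\nu$. This reversal changes the signs of $\theta$, $p$, $k$, and $\tr_\Sigma K$. It preserves $L$, the foliation of Lemma \ref{lem.foliation}, and the notion of rigidity. Applying \eqref{eq.sign} on both sides gives $\int\phi\tr_\Sigma K=0$. So the foliation is rigid on both sides, and it extends over all of $M$ if $M$ is complete. Proposition \ref{prop.embed} finishes the proof.
\end{proof}

\section{The Case of Negative $\sigma$-Constant}\label{sec.sigma}

For $n\ge3$, recall that $\sigma(\Sigma)=\sup_\gamma\mathcal Y([\gamma])$, where $\mathcal Y([\gamma])$ is the infimum of $\mathcal E=\Vol^{(2-n)/n}\int R\,dv$ over the conformal class of $\gamma$. The next proposition combines Mendes' infinitesimal rigidity with the classical second variation of $\mathcal E$.

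\begin{proposition}\label{prop.sigma}
Let $\Sigma$ be a stable MOTS with $\sigma(\Sigma)<0$ and $\rho_+\ge0$ for which equality holds in \eqref{eq.vol}. Then its induced metric $\gamma_0$ is admissible.
\end{proposition}

\begin{proof}
Under these hypotheses, Mendes proved that $\gamma_0$ is Einstein with $R=-2c$ \cite[Propositions 3.1 and 4.2 of the 2016 arXiv version]{Mendes}. For $n=2$ his proof uses the topology only through the Gauss--Bonnet theorem, so it covers nonorientable surfaces as well.

If $n=2$, a TT tensor $\zeta$ is a Codazzi tensor, and $\nabla^*\nabla\zeta=2\kappa\zeta=2\mathring R\zeta$. So $\Delta_E\zeta=0$.

If $n\ge3$, then $\mathcal E(\gamma_0)=\sigma(\Sigma)$. Let $\zeta$ be TT and $\gamma=\gamma_0+x\zeta$. Then $R_\gamma=-2c+O(x^2)$, so H\"older's inequality and \eqref{eq.second} give
\begin{align*}
\sigma(\Sigma)\ge\mathcal Y([\gamma])&\ge-\|R_\gamma\|_{L^{n/2}(\gamma)}=\mathcal E(\gamma)+O(x^4)\\
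&=\sigma(\Sigma)-\frac{x^2}4\Vol(\gamma_0)^{\frac{2-n}n}(\Delta_E\zeta,\zeta)+O(x^3).
\end{align*}
Hence $(\Delta_E\zeta,\zeta)\ge0$.
\end{proof}

Theorem \ref{thm.main} and Corollary \ref{cor.two} now follow from Proposition \ref{prop.sigma} and Theorem \ref{thm.class}(1).

\section{The Nonrigid Cases}\label{sec.examples}

We finish by showing that the results are sharp. Observe first that $\Sigma$ is weakly outermost whenever $M_+$ is foliated by leaves $\Sigma_t$ with $\theta\ge0$. Indeed, at a point where $t$ is largest on an enclosing hypersurface, its null mean curvature is at least that of the leaf. In the two examples, $\gamma_0$ is any metric with $\Ric=-\kappa\gamma_0$. When $n=2$, equality holds in \eqref{eq.vol} by the Gauss--Bonnet theorem.

\begin{example}\label{ex.slices}
A graph $r=f(w,x)$ in \eqref{eq.AN} is spacelike exactly when $2\partial_wf>1+\kappa f^2+|\nabla f|_{\gamma_0}^2$. So $f(0,\cdot)$ can be prescribed freely. Since $\phi A=-\nabla^2f$, the MOTS $\Sigma$ is not totally geodesic unless $f(0,\cdot)$ is constant. Thus, without convexity, ``anti-Nariai slice'' cannot be replaced by ``product''.
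\end{example}

\begin{example}\label{ex.Kottler}
The extremal Kottler metric is
\[
-\FF\,dw^2+2\,dw\,dr+r^2\gamma_0,\qquad\FF(r)=\kappa\,r^{1-n}\int_1^r(x^2-1)x^{n-2}dx,
\]
where now $-\partial_r$ is future directed. It is Einstein with constant $-\kappa$, so its spacelike slices have $\mu=-c$ and $J=0$. Note that $\FF(1)=0$ and $\FF>0$ for $r\ne1$. For $b>0$, the slice $dw=b\,dr/(1+b\FF)$ has metric
\[
g=\frac{b(2+b\FF)}{(1+b\FF)^2}\,dr^2+r^2\gamma_0,
\]
which is complete on $M_+=\{r\ge1\}$. The outgoing null normal of a level set of $r$ is a positive multiple of $\partial_w+\frac12\FF\partial_r$, so $\theta$ is a positive multiple of $\FF$. Hence $\Sigma=\{r=1\}$ is a weakly outermost MOTS, and no other MOTS encloses it. Here $\tr_\Sigma K=-n/\sqrt{2b}$. So \eqref{eq.sign} can be strict, even for complete vacuum data with $|\tr_\Sigma K|$ arbitrarily small.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm.class}(2)]
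We first find an integer $m\ge3$ and a smooth family $\gamma_t=\gamma_0+O(t^2)$ such that, with $k=\frac12\dot\gamma$,
\begin{gather*}
s=t^ms_0+O(t^{m+1}),\qquad\dv k-d\tr k=t^{m-1}X_0+O(t^m),\\
\partial_t\tr k+|k|^2=t^{m-2}u_0+O(t^{m-1}),\qquad\int s_0\,dv_0>0>\int u_0\,dv_0.
\end{gather*}

If $\gamma_0$ is not Einstein, then $\Ric$ and $\gamma_0$ are linearly independent in $L^2$. Choose $\zeta$ with $(\Ric,\zeta)<0$ and $(\gamma_0,\zeta)<0$. Take $m=3$ and $\gamma_t=\gamma_0+t^3\zeta$. Then $\int s_0\,dv_0=-\frac12(\Ric,\zeta)$ and $u_0=3\tr\zeta$, as required.

If $\gamma_0$ is Einstein but not admissible, choose a TT tensor $\zeta$ with $\|\zeta\|=1$ and $\Delta_E\zeta=-\lambda\zeta$, where $\lambda>\kappa/2$. For a large integer $N$ there is a number $b$ with
\[
\frac N{8(2N-1)}<b<\frac\lambda{8\kappa}.
\]
Take $m=2N$ and $\gamma_t=\gamma_0+t^N\zeta+b_0t^{2N}\gamma_0$, with the constant $b_0$ chosen so that $V(t)=-bt^m+O(t^{m+1})$. The terms linear in $\zeta$ drop out of $s$, $\tr k$, and $\dv k$, so the expansions have the stated form. By \eqref{eq.second} and $V'=\int\tr k$,
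\[
\int s_0\,dv_0=\frac\lambda8-\kappa b>0,\qquad\int u_0\,dv_0=\frac{N^2}4-2N(2N-1)b<0.
\]

In either case, choose functions $b_1,b_2$ on $(\Sigma,\gamma_0)$ for which
\[
c_+=s_0+\tfrac1m\dv(db_1+X_0)\qquad\text{and}\qquad c_-=-\Delta b_2-u_0
\]
are constant. Both constants are positive. Define data on $(-\varepsilon,\varepsilon)\times\Sigma$ by $\gamma_t$ and
\[
p=0,\qquad a=\tfrac12+t^{m-2}b_2,\qquad\beta=t^{m-1}b_1,\qquad Y=\tfrac1mt^m(db_1+X_0).
\]
These quantities determine $g$ and $K$. Lemma \ref{lem.constraints} gives
\[
\rho_+=c_+t^m+O(t^{m+1}),\qquad\rho_-=c_-t^{m-2}+O(t^{m-1}),\qquad j=O(t^m).
\]
For small $\varepsilon$, the inequalities \eqref{eq.dec} are therefore strict on $0<t<\varepsilon$, which means that $\mu-|J|>-c$ there. All leaves are MOTSs, so $\Sigma_0$ is weakly outermost. Finally, $k=0$ at $t=0$, so $\tr_\Sigma K=0$.
\end{proof}

\end{document}
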